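\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[noabbrev,capitalize]{cleveref}

\newtheorem{mythe}{Theorem}[section]
\newtheorem{mydef}[mythe]{Definition}
\newtheorem{mynot}[mythe]{Notation}
\newtheorem{mypro}[mythe]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\res}{{\restriction}}
\newcommand{\ZCf}{\mathrm{ZC}_{\mathrm{fnd}}}

\title{An elementary proof that global choice is not conservative for Zermelo set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Glazer's theorem that Global Choice is not conservative over ZC, with or without Foundation. One countable direct limit settles both cases. No forcing extension, inner model or cardinal arithmetic is needed.
\end{abstract}

\section{Introduction}

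Adding a global choice function to ZFC yields no new theorems about sets (\cite{felgner}, \cite{gaifman}). Enayat in 2006 and McLarty in 2019 asked whether this remains true without Replacement, and Glazer \cite{glazer} showed that it does not. We give a simpler proof.

Let Z be the theory with Extensionality, Pairing, Union, Power Set, Infinity and the Comprehension schema. Adding Choice gives ZC, and further adding that each nonempty set has an $\in$-minimal element gives $\ZCf$. The theory $\mathrm{Z}+\mathrm{GC}$ has a function symbol $j$, the axiom $x\neq\emptyset\rightarrow j(x)\in x$, and Comprehension for all $\{\in,j\}$-formulas.

\begin{mythe}\label{main}
Some $\{\in\}$-sentence is a theorem of $\mathrm{Z}+\mathrm{GC}$ but not of $\ZCf$. Hence Global Choice is conservative over neither $\mathrm{ZC}$ nor $\ZCf$.
\end{mythe}

This comprises Theorems 1.1 and 1.2 of \cite{glazer}. (The separate result there on $\mathrm{ZF}-\mathrm{Union}$ is not our subject.) The derivation of our sentence applies $j$ only to finite sets, so global choice for finite sets is already not conservative.

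Glazer starts by quoting a symmetric extension of $L$ where GCH holds below $\aleph_\omega$ and the power set of a countable union of countable sets maps onto $\omega_2$. Models with such surjections go back to Morris; see Karagila \cite{karagila}. Inside this extension he builds a model of ZC from extensional digraphs, and then a second model, from digraphs with depth and rank functions, to obtain Foundation. In our proof, a finite permutation and an induction on formulas take the place of the symmetric extension, and Foundation comes with the direct limit.

Several ideas are borrowed. From \cite{glazer} we take the plan of making a Morris-type configuration definable, so that $j$ produces too many reals, and the device of storing a class along infinite descending $\in$-chains. That Zermelo set theory with Foundation tolerates such chains goes back to Boffa \cite{boffa} and to Jensen and Schr\"oder \cite{js}. The use of selectors which eventually disagree, and of the symmetry this provides, appears in \cite{karagila}, \S3. \cref{def} follows the familiar pattern of homogeneity arguments in forcing. No result from these sources is assumed.

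We argue in ZFC. As \cref{main} is an arithmetical statement, relativizing to $L$ gives a proof in ZF. The argument is outlined in \S2. The model is built in \S3 and shown to satisfy $\ZCf$ in \S4, and the sentence is given in \S5.

\section{Sketch of the argument}

Suppose $X_n$ has $n+1$ elements for each $n$, and there is a class of ``streams,'' each selecting a point from almost every $X_n$. Suppose also that the streams are colored by subsets of $\omega^\omega$, that all colors occur, and that streams of different colors eventually disagree. A global choice function numbers the points of every $X_n$, which turns each stream into a real that determines its color. This contradicts Cantor's theorem.

On the other hand, a countable model has only countably many colors $c(0),c(1),\dots$, and from outside we can let the stream of color $c(m)$ select the $m$th point of $X_n$ for all large $n$. We build such a model in stages. At stage $n$, the unfinished part of the $m$th stream is an atom, and the passage to stage $n+1$ unfolds this atom by one step.

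The danger is that the model might define $c$ and so violate Comprehension. But reordering finitely many of the colors not yet used can be undone by permuting the points of the later $X_n$'s. It follows that the truth of a statement about stage $n$ depends only on $c\res n$, and the model we started from can compute it.

\section{Construction of $\M_c$}

Let $W$ be the transitive collapse of a countable elementary substructure of $(V_{\omega_1},\in)$. Then $W\models\mathrm{ZC}$. The objects in the next two definitions, and the recursions producing them, have countable rank, so we can and do carry out these definitions \emph{inside $W$}.

\begin{mynot}
Fix distinct atoms\footnote{Formally, take sets of rank $\omega\cdot2$ and disregard their elements. No other member of $H_n$ has rank $\omega\cdot 2$, so no confusion arises.} $t_m$ $(m<\omega)$ and $x_{n,m}$ $(m\le n<\omega)$. Put
\begin{align*}
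X_n&=\{x_{n,m}:m\le n\}, & A_n&=\{t_m:m<n\}\cup X_0\cup\dots\cup X_{n-1},\\
H_{n,0}&=V_\omega\cup A_n, & H_{n,i+1}&=H_{n,i}\cup\Pow(H_{n,i}),
\end{align*}
and $H_n=\bigcup_{i<\omega}H_{n,i}$. Let $K=\Pow(\omega^\omega)$, and let $S$ be the set of finite injective sequences from $K$.
\end{mynot}

A member of $H_n$ is called a \emph{set} if it is not an atom, and \emph{pure} if no atom is involved in it. The structure $H_n$ is well-founded. It is closed under pairs and unions, and under subsets, power sets and choice functions as formed in $W$. It contains $K$ and the members of $K$ as pure sets.

\begin{mydef}
For $s\in S$ of length $n$, define $\sigma_s:H_n\to H_{n+1}$ by
\begin{align*}
\sigma_s(x)&=\{x\} &&\text{for } x\in X_0\cup\dots\cup X_{n-1},\\
\sigma_s(t_m)&=\{t_m,\{\langle s(m),X_n,x_{n,m}\rangle\}\} &&\text{for } m<n,\\
\sigma_s(y)&=\{\sigma_s(z):z\in y\} &&\text{for sets } y.
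\end{align*}
For $s\subseteq s'$ in $S$, let $\sigma_{s,s'}:H_{|s|}\to H_{|s'|}$ be the composite of the maps $\sigma_{s'\res i}$ for $|s|\le i<|s'|$.
\end{mydef}

The values do lie in $H_{n+1}$: for some $d$, $\sigma_s$ maps $H_{n,0}$ into $H_{n+1,d}$, and so it maps $H_{n,i}$ into $H_{n+1,d+i}$. Clearly $\sigma_s$ fixes pure sets and never takes an atom as a value.

Moreover, \emph{$\sigma_s$ is injective}. The image of a set has no atom as an element, whereas the image of an atom has exactly one, namely that atom itself. So an atom shares its image with nothing else, and injectivity on sets follows by $\in$-induction.

We now step outside $W$. An \emph{enumeration} is a bijection $c:\omega\to K$. Enumerations exist because $W$ is countable, and their finite initial segments belong to $S$.

\begin{mydef}
For an enumeration $c$, let $\M_c=(M_c,E)$ be the direct limit of
$$H_0\xrightarrow{\ \sigma_{c\res0}\ }H_1\xrightarrow{\ \sigma_{c\res1}\ }H_2\xrightarrow{\ \sigma_{c\res2}\ }\cdots.$$
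Write $[y]_n$ for the element represented by $y\in H_n$. Thus $u\,E\,v$ iff $u=[z]_n$ and $v=[y]_n$ for some $n$ and some $z\in y\in H_n$.
\end{mydef}

The connecting maps are injective and act elementwise on sets. Hence $y\mapsto[y]_n$ is injective, and
\begin{equation}\label{elts}
\text{for a set $y\in H_n$, the $E$-elements of $[y]_n$ are exactly the $[z]_n$ with $z\in y$.}
\end{equation}
Since no $\sigma_s$ takes an atom as a value, each element of $\M_c$ is represented at all sufficiently late stages by a set whose elements are sets.

\begin{mypro}\label{iso}
Let $c$ be an enumeration, and let $d=c\circ\pi$, where $\pi$ is a permutation of $\omega$ that moves only finitely many numbers and none below $n$. Then there is an isomorphism $\M_d\to\M_c$ taking $[y]_n$ to $[y]_n$ for every $y\in H_n$.
\end{mypro}

\begin{proof}
Take $N\ge n$ above all numbers moved by $\pi$. For $i\ge N$, let $\rho_i\in W$ be the automorphism of $H_i$ induced by this permutation of $A_i$:
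$$t_m\mapsto t_{\pi(m)},\qquad x_{l,m}\mapsto x_{l,m}\ \ (l<N),\qquad x_{l,m}\mapsto x_{l,\pi(m)}\ \ (N\le l<i).$$
Then $\rho_{i+1}\circ\sigma_{d\res i}=\sigma_{c\res i}\circ\rho_i$. It is enough to check this on atoms. Both sides send $x_{l,m}$ to $\{\rho_i(x_{l,m})\}$, and both send $t_m$ to
$$\{t_{\pi(m)},\{\langle c(\pi(m)),X_i,x_{i,\pi(m)}\rangle\}\}.$$
So the $\rho_i$ induce an isomorphism $\M_d\to\M_c$.

Now let $y\in H_n$. Neither $y$ nor any of its images in either system involves an atom $t_m$ with $m\ge n$. As $c\res n=d\res n$, the two systems therefore carry $y$ to the same element of $H_N$, and $\rho_N$ fixes every atom involved in that element.
\end{proof}

\section{Verifying the axioms}

Comprehension will follow from the next proposition.

\begin{mypro}\label{def}
For each $\{\in\}$-formula $\varphi(\bar v)$ there is a set $T_\varphi\in W$ such that, for every enumeration $c$, every $n$ and every tuple $\bar y$ from $H_n$,
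$$\M_c\models\varphi([\bar y]_n)\iff\langle c\res n,\bar y\rangle\in T_\varphi.$$
\end{mypro}

\begin{proof}
We induct on $\varphi$, for all $c$ at once. Each $T_\varphi$ will be a set of pairs $\langle s,\bar y\rangle$ with $s\in S$ and $\bar y$ from $H_{|s|}$, obtained by Comprehension in $W$. For $v_0=v_1$ use the condition $y_0=y_1$. For $v_0\in v_1$ use $\sigma_s(y_0)\in\sigma_s(y_1)$, which is correct by \eqref{elts}. For negation and conjunction take complements and intersections.

For $\varphi=\exists w\,\theta(\bar v,w)$, put $\langle s,\bar y\rangle$ in $T_\varphi$ iff
$$\langle s',\sigma_{s,s'}(\bar y),z\rangle\in T_\theta\quad\text{for some $s'\supseteq s$ in $S$ and some $z\in H_{|s'|}$.}$$
If $\M_c\models\varphi([\bar y]_n)$, then some witness has the form $[z]_{n'}$ with $n'\ge n$, and $s'=c\res n'$ shows that $\langle c\res n,\bar y\rangle\in T_\varphi$.

Conversely, suppose $s'$ and $z$ show that $\langle c\res n,\bar y\rangle\in T_\varphi$. The finite injection $c^{-1}\circ s'$ is the identity below $n$. Extend it to a permutation $\pi$ of $\omega$ moving only finitely many numbers, and let $d=c\circ\pi$. Then $d$ is an enumeration extending $s'$, so $\M_d\models\theta([\bar y]_n,[z]_{|s'|})$ by the induction hypothesis. Thus $\M_d\models\varphi([\bar y]_n)$, and \cref{iso} gives $\M_c\models\varphi([\bar y]_n)$.
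\end{proof}

From now on, fix an enumeration $c$ and write $\M=\M_c$.

\begin{mypro}\label{axioms}
$\M\models\ZCf$.
\end{mypro}

\begin{proof}
Represent the elements under discussion at a common stage $n$ by sets whose elements are sets. We use \eqref{elts} throughout.

Extensionality: If $[y]_n$ and $[z]_n$ have the same $E$-elements, then $y$ and $z$ have the same elements, so $y=z$.

Pairing, Union and Infinity: The witnesses are $[\{y,z\}]_n$, $[\bigcup y]_n$ and $[\omega]_n$.

Foundation: If $y\ne\emptyset$, take $z\in y$ with $z\cap y=\emptyset$. Then $[z]_n$ is an $E$-minimal element of $[y]_n$.

Choice: If $[y]_n$ is a family of nonempty sets, so is $y$. Let $f\in H_n$ be a choice function for $y$. The map $[\,\cdot\,]_n$ preserves ordered pairs, so $[f]_n$ is a choice function for $[y]_n$.

Power Set: Any subset of $[y]_n$ in $\M$ is $[w]_{n'}$ for some $n'\ge n$ and some set $w\subseteq\sigma(y)$, where $\sigma=\sigma_{c\res n,c\res n'}$. Since $\sigma\in W$, the set $y'=\{z\in y:\sigma(z)\in w\}$ is in $W$, and $[w]_{n'}=[y']_n$. Hence $[\Pow(y)^W]_n$ is the power set of $[y]_n$.

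Comprehension: Given $\varphi$, $[y]_n$ and parameters $[\bar p]_n$, the set
$$y'=\{z\in y:\langle c\res n,z,\bar p\rangle\in T_\varphi\}$$
is in $W$, hence in $H_n$. By \cref{def}, $[y']_n$ is the required subset.
\end{proof}

We identify each pure set $y$ with $[y]_0$. By \eqref{elts} and the proof of Power Set, $\M$ has the standard $\omega$, and its $\Pow(\omega^\omega)$ is $K$.

\section{Failure of conservativity}

The following definition is made in Z.

\begin{mydef}
A \emph{link} is a set $\{b,\{e\}\}$ where $b$ is not a singleton. It determines its \emph{tail} $b$ and its \emph{head} $e$.

For $k\subseteq\omega^\omega$, a set $a$ is a \emph{$k$-stream} if for each $n\in\omega$ there is a sequence of links $a=a_0,a_1,\dots,a_n$, each after the first being the tail of the one before, such that the head of $a_n$ has the form $\langle k,Y,u\rangle$ with $|Y|=n+1$ and $u\in Y$. This sequence is unique by induction, and we write $a(n)=\langle Y,u\rangle$.
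\end{mydef}

Let $\psi$ be the conjunction of two statements:
\begin{enumerate}
\item[(A)] For every $k\subseteq\omega^\omega$ there is a $k$-stream.
\item[(B)] If $a$ is a $k$-stream, $b$ is an $l$-stream and $k\ne l$, then there are $n$, $Y$ and $u\ne v$ with $a(n)=\langle Y,u\rangle$ and $b(n)=\langle Y,v\rangle$.
\end{enumerate}

\begin{mypro}\label{final}\leavevmode
\begin{enumerate}
\item $\M\models\psi$.
\item $\mathrm{Z}+\mathrm{GC}\vdash\neg\psi$.
\end{enumerate}
\end{mypro}

\begin{proof}
(1) The model $\M$ has standard $\omega$ and contains all finite sequences of its elements, so we may check from outside whether an element is a $k$-stream. For $m<n$ put
$$\tau_{n,m}=[t_m]_n,\qquad Y_n=[X_n]_{n+1},\qquad u_{n,m}=[x_{n,m}]_{n+1}.$$
In $\M$, the set $Y_n$ has $n+1$ elements, the $u_{n,m}$ are distinct elements of it, and
$$\tau_{n,m}=\{\tau_{n+1,m},\{\langle c(m),Y_n,u_{n,m}\rangle\}\}.$$
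The two elements on the right have distinct representatives in $H_{n+1}$, so no $\tau_{n,m}$ is a singleton. Hence $\tau_{n,m}$ is a link with tail $\tau_{n+1,m}$ and head $\langle c(m),Y_n,u_{n,m}\rangle$.

For (A), let $k=c(m)$. Set $a_{m+1}=\tau_{m+1,m}$, and form in $\M$ the links $a_i=\{a_{i+1},\{\langle k,i+1,0\rangle\}\}$ for $i=m,\dots,0$. Then $a_0$ is a $k$-stream.

For (B), let $a$ be any $c(m)$-stream, with iterated tails $a=a_0,a_1,\dots$, and suppose $a$ is represented in $H_N$. By \eqref{elts}, whenever $a_i$ is represented in $H_N$ by a set, $a_{i+1}$ is represented by an element of that set. As $H_N$ is well-founded, some $a_i$ is represented in $H_N$ by an atom. The atoms $x_{l,m'}$ represent singletons, so $a_i=\tau_{N,m'}$ for some $m'<N$. Comparing heads gives $c(m')=c(m)$ and $i+1=|Y_N|$, that is, $m'=m$ and $i=N$. Therefore
$$a(n)=\langle Y_n,u_{n,m}\rangle\quad\text{for all }n\ge N.$$
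Since $u_{n,m}\ne u_{n,m'}$ for $m\ne m'$, (B) follows.

(2) Work in $\mathrm{Z}+\mathrm{GC}$ and assume $\psi$. For finite $Y$, let $e_Y$ be the value of $j$ on the finite set of all bijections $Y\to|Y|$. For a stream $a$, Comprehension on $\omega\times\omega$ gives $r_a\in\omega^\omega$ with
$$r_a(n)=e_Y(u),\quad\text{where }a(n)=\langle Y,u\rangle.$$
By (B), if $a$ is a $k$-stream, $b$ is an $l$-stream and $r_a=r_b$, then $k=l$. Use Comprehension again to form
$$k=\{r\in\omega^\omega:\text{for some $l\subseteq\omega^\omega$ and some $l$-stream $b$, $r=r_b$ and $r\notin l$}\}.$$
By (A) there is a $k$-stream $a$. Then $r_a\in k$ iff $r_a\notin k$, a contradiction.
\end{proof}

By \cref{axioms,final}, the sentence $\neg\psi$ is a theorem of $\mathrm{Z}+\mathrm{GC}$ which fails in a model of $\ZCf$. This proves \cref{main}.

\begin{thebibliography}{9}

\bibitem{boffa}
M.~Boffa.
Axiome et sch\'ema de fondement dans le syst\`eme de Zermelo.
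\emph{Bull. Acad. Polon. Sci.} 17 (1969), 113--115.

\bibitem{felgner}
U.~Felgner.
Comparison of the axioms of local and universal choice.
\emph{Fund. Math.} 71 (1971), 43--62.

\bibitem{gaifman}
H.~Gaifman.
Global and local choice functions.
\emph{Israel J. Math.} 22 (1975), 257--265.

\bibitem{glazer}
E.~Glazer.
Global choice is not conservative over local choice for Zermelo set theory.
arXiv:2312.11902, 2023.

\bibitem{js}
R.~B. Jensen and M.~E. Schr\"oder.
Mengeninduktion und Fundierungsaxiom.
\emph{Arch. Math. Logik Grundlagenforsch.} 12 (1969), 119--133.

\bibitem{karagila}
A.~Karagila.
The Morris model.
\emph{Proc. Amer. Math. Soc.} 148 (2020), 1311--1323. arXiv:1811.10977.

\end{thebibliography}

\end{document}
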